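\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{remark}{Remark}
\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bZ{\mathbb{Z}}
\def\mF{\mathcal{F}}\def\mA{\mathcal{A}}\def\mO{\mathcal{O}}\def\mZ{\mathcal{Z}}
\def\vk{\varkappa}\def\eps{\varepsilon}
\def\F{\mathsf{F}}\def\R{\mathsf{R}}\def\p{{+}}\def\m{{-}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}
\def\tr{\operatorname{tr}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ch}[1]{\mathrm{#1}}

\begin{document}

\title{Chambers, Liouville tori and atoms\\ of the Kovalevskaya gyrostat in a double field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kovalevskaya gyrostat in a double field is an irreducible integrable system with three degrees of freedom. Kharlamov and Ryabov found its chambers, tori and atoms for zero gyrostatic momentum. We find them for every non-zero momentum. The image of the momentum map is given by two polynomial inequalities, and its iso-energy sections are convex. The bifurcation diagram is determined exactly. The number of Liouville tori is read off from the order of the real roots of a cubic and a quartic. The space of all parameters contains exactly 12 chambers, three of which have no counterpart for the top. They are bounded by 44 types of walls, for which all 4-atoms are found, and the regular tori form 20 families.
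\end{abstract}

\tableofcontents

\section{Introduction}

The rough topology of an integrable system is described by the chambers cut out by its bifurcation diagram, the number of Liouville tori over each chamber, and the atoms on the walls \cite{BF}. Few irreducible systems with three degrees of freedom have been described in this way. The basic example is a rigid body of Kovalevskaya type in two constant fields. The works of Bogoyavlensky \cite{Bogo}, Yehia \cite{Yeh}, and Reyman and Semenov-Tian-Shansky \cite{RS} show that it is integrable for any axial gyrostatic momentum $\lambda$. For $\lambda=0$ (the top), Kharlamov and Ryabov \cite{KR} built a topological atlas with 9 non-empty chambers, 29 walls and 23 families of tori.

Less is known for $\lambda\ne0$ (the gyrostat). Kharlamov found the critical set and the surfaces containing the bifurcation diagram \cite{Kh09}, and studied the special periodic motions \cite{Kh08}. Types of critical points are calculated in \cite{KRSS,Kh14}. The diagrams of one critical subsystem are classified in \cite{RSK}, as a step towards the invariants of the whole system. The atlas of the gyrostat in a \emph{single} field, a reducible system, is given in \cite{KRK}. To our knowledge, for two fields and $\lambda\neq0$ the image of the momentum map, the numbers of tori and the atoms have not been found.

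We determine these objects for all values of the parameters. Theorem~\ref{thtori} gives the image and a formula for the number of tori. Theorem~\ref{thatlas} gives the chambers, the atoms and the families, and Theorem~\ref{thsigma} gives the bifurcation diagram. The picture is not a perturbation of that for the top: two of the three new chambers are present for every $\lambda\ne0$. The results determine the equipped iso-energy diagram for any given parameters. We do not enumerate the types of these diagrams, nor the loop molecules of rank~1 singularities; in \cite{KR} this is also done for the top.

The analysis in \cite{KR} relies on a detailed study of the critical subsystems, two of which are separated explicitly. We work with the Lax matrix instead. It is Hermitian on the imaginary axis of the spectral parameter, so a matrix factorization reduces the description of an integral manifold to a topological problem on one half of the spectral curve. Counting tori through real spectral curves goes back to Audin and Silhol \cite{AS}, who treated the classical Kovalevskaya top. The relation between Hermitian pencils and halves of real curves is known from Vinnikov's work \cite{Vi}. Classifying matrices by the cohomology of their centralizers is a standard device for Higgs bundles \cite{DG}. The link between nodes and non-degenerate singularities was established by Izosimov \cite{Iz} for $\mathfrak{gl}_n$ systems. The versions needed here are proved below.

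\section{Equations and integrals. The Lax matrix}

The gyrostat is governed by the equations
\begin{equation}\label{eqs}
\begin{gathered}
2\dot\omega_1=\omega_2(\omega_3-\lambda)+\beta_3,\quad
2\dot\omega_2=-\omega_1(\omega_3-\lambda)-\alpha_3,\quad
\dot\omega_3=\alpha_2-\beta_1,\\
\dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad
\dot{\boldsymbol\beta}=\boldsymbol\beta\times\boldsymbol\omega
\end{gathered}
\end{equation}
on the manifold $\mathcal P^6$ given by $|\boldsymbol\alpha|=a$, $|\boldsymbol\beta|=b$, $\boldsymbol\alpha\cdot\boldsymbol\beta=0$. The irreducible case is $a>b>0$. Put $p^2=a^2+b^2$, $r^2=a^2-b^2$, and use Kharlamov's variables
\[
\begin{gathered}
x_{1,2}=\alpha_1-\beta_2\pm i(\alpha_2+\beta_1),\qquad y_{1,2}=\alpha_1+\beta_2\pm i(\alpha_2-\beta_1),\\
z_{1,2}=\alpha_3\pm i\beta_3,\qquad w_{1,2}=\omega_1\pm i\omega_2,\qquad w_3=\omega_3 .
\end{gathered}
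\]
Then $\mathcal P^6$ is given by
\begin{equation}\label{geom}
z_2^2+x_2y_1=r^2,\qquad x_1x_2+y_1y_2+2z_1z_2=2p^2 .
\end{equation}
Introduce the polynomial
\[
\begin{aligned}
\Theta(s)={}&x_1x_2w_3^2-2(x_1z_2w_2+x_2z_1w_1)w_3+2z_1z_2(w_1w_2-\lambda w_3)+\lambda^2(y_1+2s)(y_2+2s)\\
&-(y_1+2s)(x_1w_2^2+2\lambda z_1w_2)-(y_2+2s)(x_2w_1^2+2\lambda z_2w_1).
\end{aligned}
\]
The commuting integrals \cite{RS}, normalized as in \cite[Section~3]{Kh09}, can be written as
\[
\begin{aligned}
H&=w_1w_2+\tfrac12w_3^2-\tfrac12(y_1+y_2),\\
K&=(w_1^2+x_1)(w_2^2+x_2)+2\lambda(w_1w_2w_3+z_2w_1+z_1w_2)-2\lambda^2w_1w_2,\\
4G&=p^2(2H+\lambda^2)+r^2(x_1+x_2)-\Theta(0).
\end{aligned}
\]
For $\lambda=0$ they are the integrals of \cite{KR}. The momentum map $\mF=(H,K,G)$ is proper, locally uniformly in the parameters. The change $(\boldsymbol\omega,\lambda)\mapsto(-\boldsymbol\omega,-\lambda)$ preserves it, so we take $\lambda>0$ unless stated otherwise. Points of the \emph{enhanced space} are denoted by $c=(a,b,\lambda,h,k,g)$, and $\mF_c$ is the corresponding integral manifold. The bifurcation diagram $\Sigma$ is the set of those $c$ for which $\mF_c$ contains a critical point. Chambers are the components of the complement of $\Sigma$ over which $\mF_c\neq\varnothing$.

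Identify $\bC^2$ with $\bR^4$, with its Euclidean product and symplectic form $\Omega$. Then $\mathfrak{sp}(4,\bR)=\mathfrak k\oplus\mathfrak p$. Here $\mathfrak k$ consists of the skew operators $\xi\mapsto i\bA\xi$ with $\bA$ Hermitian, and $\mathfrak p$ of the symmetric operators $\xi\mapsto\bB\bar\xi$ with $\bB$ symmetric. Up to normalization, the Lax matrix of \cite{RS,BRS} is
\[
X(\vk)=X_0+\vk X_1+\vk^2X_2:\ \xi\mapsto i\vk\bA\xi+\bB\bar\xi,\qquad X_0,X_2\in\mathfrak p,\quad X_1\in\mathfrak k,
\]
where, with $s=\vk^2$,
\begin{equation}\label{lax}
\bA=\frac1{\sqrt2}\begin{pmatrix}\lambda&-w_2\\-w_1&-w_3\end{pmatrix},\qquad
\bB=\bB_0+s\bB_2=\frac12\begin{pmatrix}-x_2&-z_2\\-z_2&y_1+2s\end{pmatrix}.
\end{equation}
We regard $X$ as a $4\times4$ matrix polynomial with real coefficients. It satisfies $X(-\vk)=X(\vk)^T$ and is Hermitian for imaginary $\vk$.

Let $\hat\bA$ be the adjugate of $\bA$. For real $s$, block expansion gives $\frac12\tr X^2=\tr\bB\bar\bB-s\tr\bA^2$ and
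\[
\begin{aligned}
4\det X&=4s^2(\det\bA)^2+4|\det\bB|^2-4s\tr(\hat\bA\bB\hat\bA^T\bar\bB)\\
&=s^2(\lambda w_3+w_1w_2)^2+\tfrac14(r^2+2sx_1)(r^2+2sx_2)-\tfrac12s\,\Theta(s).
\end{aligned}
\]
Comparing coefficients, we get on $\mF_c$
\begin{equation}\label{char}
\det(\mu-X(\vk))=\mu^4-P(s)\mu^2+\tfrac14R(s),
\end{equation}
where, with $h_\pm=h\pm\lambda^2/2$,
\begin{equation}\label{PR}
\begin{aligned}
P&=s^2-h_+s+\tfrac12p^2,\\
R&=-2\lambda^2s^3+(k+2\lambda^2h)s^2+(2g-p^2h_+)s+\tfrac14r^4,\\
\Phi&:=P^2-R=s^4-2h_-s^3+(h_-^2+p^2-k)s^2-2gs+a^2b^2 .
\end{aligned}
\end{equation}
Thus $c$ is the same thing as a pair $(P,R)$, where $P$ is a monic quadratic, $R$ is a cubic with negative leading coefficient, and $P(0),R(0),\Phi(0)>0$.

The spectral curve defined by \eqref{char} is singular exactly over the multiple roots of $R$ and of $\Phi$. At its smooth points the eigenspaces of $X$ are one-dimensional. A matrix all of whose eigenspaces are one-dimensional is called \emph{cyclic}.

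\begin{lemma}\label{lemnorm}
Consider the pairs $(X,o)$ with the following properties. The polynomial $X=X_0+\vk X_1+\vk^2X_2$, $X_0,X_2\in\mathfrak p$, $X_1\in\mathfrak k$, satisfies \eqref{char}; the compression of $X_1$ to $\ker X_2$ is a positive multiple of $i$; and $o$ is an orientation of the positive eigenplane of $X_0$. The space of such pairs modulo $U(2)$ is homeomorphic to $\mF_c$.
\end{lemma}

\begin{proof}
By \eqref{char} the singular values of $\bB_2$ are $1$ and $0$, so we can make $\bB_2=\operatorname{diag}(0,1)$. The remaining group is $\{\operatorname{diag}(e^{i\theta},\pm1)\}$. The coefficient of $s^3$ in $4\det X$ is $-4\bA_{11}^2$, whence $\bA_{11}=\lambda/\sqrt2$.

An oriented orthonormal basis of positive eigenvectors of $X_0$ forms a unitary matrix $U$, and $\bB_0=U\operatorname{diag}(\frac{a+b}2,\frac{a-b}2)U^T$. Normalize $\det U=i$. This leaves only the group $\pm1$, which acts trivially. Now $\det\bB_0=-r^2/4$ and $\tr\bB_0\bar\bB_0=p^2/2$, which is \eqref{geom}. Conversely, a point of $\mF_c$ gives $X$ by \eqref{lax}, and the condition $\det U=i$ defines $o$.
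\end{proof}

Reversing $o$ is the symmetry $\rho$ of the system which changes the signs of $\omega_1,\omega_2,\alpha_3,\beta_3$.

\section{Description of cells and walls}

Let $\mA$ be the set of $c$ such that $R>0$ and $\Phi>0$ for $s\leqslant0$, and let $\bar\mA$ be defined by the non-strict inequalities. We call $c$ \emph{generic} if each of $R,\Phi$ has only simple complex roots; common roots are allowed. The components of the set of generic points of $\mA$ are called \emph{cells}.

Since $R+\Phi=P^2$, the intervals of the real axis on which $R<0$ are disjoint from those on which $\Phi<0$. Going from left to right, write the letter $\R$ for each interval of the first kind and $\F$ for each interval of the second kind. The last letter is always $\R$.

On a gap between two equal letters $P$ does not vanish. Indeed, a zero of $P$ would be a common simple root of $R$ and $\Phi$, and at such a root two different letters meet. We write the sign of $P$ in each such gap. For the same reason $P>0$ on the initial gap, which lies between $0$ and the first letter. The resulting \emph{word} is constant on a cell.

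\begin{table}[ht]
\centering\small
\caption{Cells, chambers and numbers of tori.}\label{tabcells}
\medskip
\begin{tabular}{|c|c|c||c|c|c|}\hline
Chamber&Word&Tori&Chamber&Word&Tori\\\hline
I&$\R$&1&VII&$\F\m\F\R$ and $\F\R\F\R$&4\\
II&$\R\p\R$&2&VIII&$\F\m\F\R\p\R$&8\\
III&$\F\R$&2&IX&$\R\F\m\F\R$&4\\
IV&$\R\F\R$&2&X&$\R\m\R$&2\\
V&$\F\R\p\R$&4&XI&$\F\R\m\R$&4\\
VI&$\F\p\F\R$&4&XII&$\F\p\F\R\m\R$&8\\\hline
\end{tabular}
\end{table}

\begin{propos}\label{propcells}
There are exactly $13$ cells, one for each word in Table~$\ref{tabcells}$.
\end{propos}

\begin{proof}
Uniformize the cubic $\eta^2=R(s)$ by $s=s_*-d\,\wp(u)$, $\eta=e\,\wp'(u)$, with $d>0$ and periods $1,\tau$. Here $\tau\in\frac12+i\bR_+$ if $R$ has one real root, and $\tau\in i\bR_+$ if it has three. The real points form the branch $0<u<1$ and, in the second case, also the oval $\tau/2+\bR/\bZ$.

The zeros $u_1,\dots,u_4$ of $P(s)-\eta$ lie over the roots of $\Phi$. They are distinct and non-zero, their sum is zero, and their set is invariant under conjugation. No two of them are opposite, since otherwise the set is symmetric and $e=0$. By Abel's theorem, every such quadruple, together with $\tau,d,s_*$, determines $P$ and $e\ne0$. The condition $c\in\mA$ only restricts $s_*$ to a half-line.

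Two quadruples give the same pair $(P,R)$ exactly when they differ by sign, and this change reverses the sign of $e$. So each cell corresponds to two components of the space of quadruples. We count these components.

Write a non-real pair as $x\pm iy$ with $2x\notin\bZ$. In the first case take $0<x<\frac12$, $0<y<\operatorname{Im}\tau$. In the second take $0<x<1$, $0<y<\frac12\operatorname{Im}\tau$. The number of points on the oval is even.

(a) \emph{Four points $u_1<\dots<u_4$ on the branch.} Their sum is $1$, $2$ or $3$. Opposite points can occur only when the sum is $2$ and $u_1+u_4=1$. There are four convex components, so two cells for each of the unsigned words $\F\F\R$ and $\F\F\R\R$.

(b) \emph{Two points on the branch and a non-real pair.} We have $u_1+u_2<1$ or $u_1+u_2>1$, and $x$ has one possible value in the first case and two in the second. This gives one cell $\F\R$ and two cells $\F\R\R$.

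(c) \emph{Two non-real pairs.} In the first case $x+x'=\frac12$ and $y+y'\ne\operatorname{Im}\tau$. In the second, either $x+x'\in\{\frac12,\frac32\}$, or $x+x'=1$, $x<\frac12$ and $y\neq y'$. Coincidence of the pairs has codimension two. This gives one cell $\R$ and two cells $\R\R$.

(d) \emph{Two points $\tau/2+v_j$ on the oval.} They have unique lifts with $0<v_1+v_2<1$ and $0<v_2-v_1<1$. The other two points are either non-real, with two choices of $x$, or on the branch, with two choices of their sum. This gives one cell $\R\F\R$ and one cell $\F\R\F\R$.

(e) \emph{Four points on the oval.} They have unique lifts with $v_1<v_2<v_3<v_4<v_1+1$ and zero sum. The only remaining condition is $v_1+v_4\ne0$. This gives one cell $\R\F\F\R$.

It remains to exhibit the signs. In the examples, the origin of $s$ is afterwards moved far to the left. Fix $P$ and a cubic $R_0$, and put $R=\epsilon R_0$ with $\epsilon>0$ small. Each real root of $P$ at which $R_0>0$ produces one letter $\F$, and there are no other such letters. By placing the roots of $P$ we obtain $\R{\pm}\R$, $\F\R{\pm}\R$, $\F\m\F\R$, $\F\m\F\R\p\R$ and $\R\F\m\F\R$. Finally, take
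\begin{equation}\label{cusp}
P=s^2-25s-36,\quad R=-100s^3,\quad \Phi=(s+1)(s+4)(s+9)(s+36).
\end{equation}
Here $P>0$ on $[-9,-4]$ and $P(0)<0$. Splitting the triple root of $R$ gives $\F\p\F\R$ and $\F\p\F\R\m\R$.
\end{proof}

A point $c\in\bar\mA$ is a \emph{wall point} if one of $R,\Phi$, denoted by $\Psi$, has a real double root $s_0=\vk_0^2$, and all other roots of $R$ and of $\Phi$ are simple. Then $s_0P(s_0)\ne0$. The wall is \emph{inner} if $s_0>0$ and \emph{outer} if $s_0<0$.

Let $\phi$ be the critical value of $\Psi$ near $s_0$. The wall is the hypersurface $\phi=0$, and $\partial\phi/\partial g\ne0$. On the \emph{plus side} $\Psi$ has two real roots near $s_0$; on the \emph{minus side} it has none. An inner wall is thus described by the word of its plus side, the letter or signed gap that contracts to $s_0$, and the sign of $P(s_0)$. We call these data its \emph{type}.

\begin{table}[ht]
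\centering\small\tabcolsep=3pt\renewcommand{\arraystretch}{1.15}
\caption{Inner walls. The contracting letter or gap is underlined; arrows lead from the minus side to the plus side.}\label{tabwalls}
\medskip
\begin{tabular}{|r|c|c|c|c||r|c|c|c|c|}\hline
&Word&$P(s_0)$&Crossing&4-atoms&&Word&$P(s_0)$&Crossing&4-atoms\\\hline
1&$\un\F\R$&$+$&I$\to$III&$B$&19&$\un\F\R\F\R$&$+$&IV$\to$VII&$2B$\\
2&$\un\R\p\R$&$+$&I$\to$II&$B$&20&$\F\un\R\F\R$&$+$&VI$\to$VII&$2C_2$\\
3&$\R\un\p\R$&$+$&I$\to$II&$A$&21&$\F\un\R\F\R$&$-$&VII$\to$VII&none\\
4&$\R\un\m\R$&$-$&I$\to$X&$B$&22&$\F\R\un\F\R$&$+$&V$\to$VII&$4A^*$\\
5&$\un\F\p\F\R$&$+$&III$\to$VI&$2B$&23&$\F\R\un\F\R$&$-$&XI$\to$VII&$2A+2\bar A$\\
6&$\F\un\p\F\R$&$+$&III$\to$VI&$2A$&24&$\un\R\F\m\F\R$&$+$&VII$\to$IX&$2C_2$\\
7&$\F\p\un\F\R$&$+$&III$\to$VI&$2B$&25&$\R\un\F\m\F\R$&$-$&IV$\to$IX&$2A$\\
8&$\F\un\m\F\R$&$-$&III$\to$VII&$2B$&26&$\R\F\un\m\F\R$&$-$&IV$\to$IX&$2B$\\
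9&$\F\m\un\F\R$&$-$&III$\to$VII&$2A$&27&$\R\F\m\un\F\R$&$-$&IV$\to$IX&$2A$\\
10&$\un\F\R\p\R$&$+$&II$\to$V&$2B$&28&$\F\un\m\F\R\p\R$&$-$&V$\to$VIII&$4B$\\
11&$\F\un\R\p\R$&$+$&III$\to$V&$2B$&29&$\F\m\un\F\R\p\R$&$-$&V$\to$VIII&$4A$\\
12&$\F\R\un\p\R$&$+$&III$\to$V&$2A$&30&$\F\m\F\un\R\p\R$&$+$&VII$\to$VIII&$4B$\\
13&$\un\F\R\m\R$&$+$&X$\to$XI&$2B$&31&$\F\m\F\R\un\p\R$&$+$&VII$\to$VIII&$4A$\\
14&$\F\un\R\m\R$&$-$&III$\to$XI&$2A$&32&$\un\F\p\F\R\m\R$&$+$&XI$\to$XII&$4B$\\
15&$\F\R\un\m\R$&$-$&III$\to$XI&$2B$&33&$\F\un\p\F\R\m\R$&$+$&XI$\to$XII&$4A$\\
16&$\un\R\F\R$&$+$&III$\to$IV&$C_2$&34&$\F\p\un\F\R\m\R$&$+$&XI$\to$XII&$4B$\\
17&$\R\un\F\R$&$+$&II$\to$IV&$2A^*$&35&$\F\p\F\un\R\m\R$&$-$&VI$\to$XII&$4A$\\
18&$\R\un\F\R$&$-$&X$\to$IV&$A+\bar A$&36&$\F\p\F\R\un\m\R$&$-$&VI$\to$XII&$4B$\\\hline
\end{tabular}
\end{table}

\begin{propos}\label{propwalls}
The types of inner walls are the $36$ rows of Table~$\ref{tabwalls}$. There are $9$ types of outer walls. Those with $\Psi=\Phi$ bound the cells of {\rm I, II, III, IV, X, XI}, and those with $\Psi=R$ bound the cells $\R$, $\F\R$, $\F\m\F\R$.
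\end{propos}

\begin{proof}
If a letter contracts, the sign of $P(s_0)$ agrees with that of each adjacent signed or initial gap. The last letter cannot contract. Applied to the 13 words, these rules leave exactly the 36 rows.

All rows occur. For $\Psi=\Phi$, let two real points $u_j$ in the preceding proof merge. In (a), the sum $1$ allows three different mergers, and the sum $2$ allows two. In (b) the two real points can merge. In (d) the points of the branch can merge, and so can those of the oval, with $v_2-v_1\to0$ or $1$; these two limits lie on opposite halves of the oval and give both signs of $P(s_0)$. In (e), with $v_1+v_4<0$, we can have $v_2=v_3$, $v_3=v_4$ or $v_4=v_1+1$. This accounts for all rows with $\Psi=\Phi$.

For $\Psi=R$, rows 35 and 36 come from \eqref{cusp}. Row 20 comes from $P=s^2+\epsilon$, $R=s^2(1-s)$. The others come from $R=\epsilon R_0$, where $R_0$ has a double root (in rows 11 and 16, $P$ also has one).

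Moving the origin of $s$ across $s_0$ matches the outer walls with the rows in which the first letter contracts. These are rows 1, 2, 5, 10, 13, 16, 19, 24, 32.
\end{proof}

\section{Classification of critical points by type}

Types of rank 2 points were calculated from invariant relations in \cite{KRSS,Kh14}. We need them in terms of the matrix $X$, together with the side on which the adjacent tori lie, so we give a direct proof.

\begin{theorem}\label{thtype}
Let $c$ be generic or a wall point. A point of $\mF_c$ is critical if and only if $c$ is a wall point and $X(\vk_0)$ is not cyclic. Such a point is non-degenerate of rank $2$. It is hyperbolic if $s_0P(s_0)\Psi''(s_0)>0$, and elliptic otherwise.

The tori adjacent to an elliptic point on an inner wall lie on the plus side, with one exception: they lie on the minus side if $\Psi=\Phi$, $P(s_0)<0$ and the form $\Omega(v,X(\vk_0)v)$ is definite.
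\end{theorem}

\begin{proof}
Fix $X_2$ and let $X_0\in\mathfrak p$, $X_1\in\mathfrak k$ vary freely. On this ten-dimensional space consider the map $\chi(X)=(P,R)\in\bR^6$. It is invariant under the circle $\operatorname{diag}(e^{i\theta},1)$. The matrices \eqref{lax}, for all $a,b,\lambda$, form a local slice to this action. So it suffices to study $\chi$, whose corank equals that of $\mF$.

\emph{Step 1. The local block.} Suppose $X(\vk_0)$ is not cyclic, with double eigenvalue $\mu_0$. For nearby $(\vk,X)$, the two eigenvalues close to $\mu_0$ define an invariant plane. Let $N$ be the traceless part of the restriction of $X$ to it; $N$ vanishes at the given point. In terms of the eigenvalues $\pm\mu_1,\pm\mu_2$ we have $R=4\mu_1^2\mu_2^2$ and $\Phi=(\mu_1^2-\mu_2^2)^2$. Hence, for real $s$, the function $\Psi$ is a positive multiple of $-P(s_0)\det N$.

In a suitable analytic frame $N$ lies in one of the following real three-dimensional spaces:
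\begin{itemize}
\item $\mathfrak{sl}(2,\bR)$, if $s_0>0$ and $\mu_0$ is real;
\item $\mathfrak{su}(1,1)$ or $\mathfrak{su}(2)$, if $s_0>0$ and $\mu_0\neq0$ is imaginary, according as $\Omega(v,X(\vk_0)v)$ is indefinite or definite;
\item the traceless Hermitian matrices, if $s_0<0$.
\end{itemize}
After rescaling $N$ we have $\Psi=q(N)$, with $q$ a non-degenerate quadratic form. The derivative $N'=\partial N/\partial s$ satisfies $q(N')=\Psi''(s_0)/2\ne0$. Let $\delta N^\perp$ be the component of the first variation of $N$ that is $q$-orthogonal to $N'$. Then
\begin{equation}\label{hess}
\phi\circ\chi=q(\delta N^\perp)+\text{terms of order}\geqslant3 .
\end{equation}
In particular the point is critical. Over $\bC$, the linear functionals of $\delta N$ are $\tr(T\,\delta X(\vk_0))$, where $T$ runs through the subalgebra $\mathfrak{sl}_2$ of the centralizer of $X(\vk_0)$ in $\mathfrak{sp}(4,\bC)$.

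\emph{Step 2. Linear relations.} Put $Z=PX-X^3$, so that $\delta P=\tr(X\delta X)$ and $\delta R=4\tr(Z\delta X)$. A linear combination of the components of $d\chi$ is the constant term of $\tr(M\delta X)$, where $M=\ell_1X+\ell_2Z$ and $\ell_1,\ell_2$ are polynomials in $1/s$ of degrees at most $1$ and $3$. Suppose that its sum with $\tr(T\delta X(\vk_0))$ vanishes identically. If $X$ is cyclic for all $\vk$, we take $T=0$.

Let $T_{\mathfrak p},T_{\mathfrak k}$ be the symmetric and skew parts of $T$, and put
\[
\hat T=\frac{T_{\mathfrak p}+\vk_0T_{\mathfrak k}/\vk}{1-s/s_0}.
\]
The relation says that the Laurent series of $M+\hat T$ at $\vk=0$ has no terms of degrees $0$ and $-1$. Write $M+\hat T=M_-+M_+$, where $M_-$ collects the terms of degree $\leqslant-2$ and $M_+=O(\vk)$. The matrix
\[
[M_+,X]=[\hat T,X]-[M_-,X]
\]
vanishes at $0$, has no poles at $\pm\vk_0$, and is bounded at infinity. So it is zero. The residue of $M_+$ at $\vk_0$ is a non-zero multiple of $T$. Hence $T$ commutes with $N'$, that is, $T$ is proportional to $N'$.

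Now let $T=0$. Then $M_+=f_1X+f_2Z$, where $f_1,f_2$ are rational in $s$, vanish at $0$, and are holomorphic wherever $X$ is cyclic. The linear system expressing $f_1,f_2$ through the eigenvalues of $M_+$ has determinant $\pm\frac12\sqrt{R\Phi}$. So their poles at $s_0$ are at most simple. The residues $r_1,r_2$ satisfy $r_1X(\vk_0)+r_2Z(\vk_0)=0$, and therefore lie on a fixed line.

Suppose the residues vanish, so that $f_1,f_2$ are polynomials. At infinity
\[
M_-=(\ell_1-f_1)X+(\ell_2-f_2)Z=O(s^{-1}),
\]
while $\mu_1^2\sim s^2$ and $\mu_2^2\sim-\lambda^2s/2$. Comparing eigenvalues gives $\ell_2-f_2=O(s^{-7/2})$, so $\ell_2=f_2=0$. Then $\ell_1-f_1=O(s^{-2})$, so $\ell_1=0$.

Thus $d\chi$ is onto if $X$ is everywhere cyclic, and has corank one otherwise. Moreover, $\delta N^\perp$ maps $\ker d\chi$ onto $N'^\perp$. Otherwise there would be a relation with $T\neq0$ orthogonal to $N'$.

\emph{Step 3. The signature.} By \eqref{hess}, the Hessian of $\phi\circ\mF$ on $\ker d\mF$ has rank two and the signature of $q$ on $N'^\perp$. For a point of corank one this is non-degeneracy.

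If $q$ is definite, the point is elliptic and $\phi$ has the sign of $\Psi''$, which is the minus side. In the other cases $\det$ has signature $(+,-,-)$, and $\det N'$ has the sign of $-P\Psi''$. So the point is hyperbolic for $P\Psi''>0$. For $P\Psi''<0$ it is elliptic and $\phi$ has the sign of $-\Psi''$, which is the plus side.
\end{proof}

We call a wall hyperbolic or elliptic according to the sign in Theorem~\ref{thtype}.

\section{Integral manifolds}

\begin{theorem}\label{thtori}
$1.$ For every real $\lambda$, the set $\mF_c$ is non-empty if and only if
\[
R(s)\geqslant0\quad\text{and}\quad\Phi(s)\geqslant0\qquad\text{for all }s\leqslant0 .
\]
In particular, the image of each iso-energy manifold in the $(k,g)$-plane is convex.

$2.$ For $\lambda\ne0$ and generic $c\in\mA$, the manifold $\mF_c$ consists of $2^\nu$ tori, where
\[
\nu=(\text{number of letters})-(\text{number of subwords }\R\F)-1 .
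\]
\end{theorem}

We first introduce the invariants that distinguish the tori, and then prove two lemmas.

Let $c\in\mA$ be generic or a point of a hyperbolic wall. Let $D=\{\operatorname{Re}\vk\geqslant0\}\cup\{\infty\}$; this is a closed disc. A function is called holomorphic on $D$ if it is so in a neighborhood of $D$. Let $\pi:S\to D$ be the normalization of the spectral curve over $D$. It is unramified over $\partial D$, including $\infty$, and carries the involutions
\[
\iota(\vk,\mu)=(\vk,-\mu),\qquad\sigma(\vk,\mu)=(\bar\vk,\bar\mu).
\]
Objects compatible with conjugation are called real. Put $E=\operatorname{Fix}(\sigma\iota)/\iota$. Let $W$ be $\operatorname{Fix}(\sigma)/\iota$ with its two points over $\vk=0$ identified. For generic $c$, the sets $E$ and $W$ are the parts $\zeta\leqslant0$ and $\zeta\geqslant0$ of the real curve
\begin{equation}\label{realcurve}
\zeta^2-P(s)\zeta+\tfrac14R(s)=0,\qquad 0\leqslant s\leqslant\infty\qquad(\zeta=\mu^2),
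\end{equation}
with the stated identification. Both consist of arcs and circles, and $E$ has one unbounded arc.

\emph{Krein signs.} Let $\zeta\leqslant0$ and $\zeta'$ be the roots of \eqref{realcurve} at some $s>0$, and suppose the eigenspaces of $X(\vk)$ for $\pm\sqrt\zeta$ are one-dimensional. Then the quadratic form
\[
\Omega\bigl(v,X(X^2-\zeta')v\bigr)
\]
is non-zero and semidefinite. Indeed, for $\zeta\ne\zeta'$ it equals $(\zeta-\zeta')\Omega(v,Xv)$ on $\ker(X^2-\zeta)$ and vanishes on the complementary plane. For $\zeta=\zeta'$ it is non-zero by cyclicity and semidefinite by continuity.

The sign $\eps$ of this form is locally constant in all variables, so it is constant on each component of $E$. On the unbounded arc it is determined by the sign of $\bA_{11}$. We choose the sign of $\Omega$ so that it is $+$ there.

\emph{Orientability signs.} The lines $\ker(X-\sqrt\zeta)$ form a real line bundle over each circle of $W$ that avoids the singular point of the spectral curve. At $\vk=0$ the two lines are glued by means of $o$. Put $w=+$ if this bundle is trivial, and $w=-$ otherwise.

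The signs $\eps$ on the bounded components of $E$ and the signs $w$ on the circles of $W$ are the \emph{labels} of a point.

A \emph{model} is a pair $(Y,o)$ of the following kind. The function $Y$ is real and meromorphic on $D$, takes values in $\mathfrak{sp}(4,\bC)$, and satisfies \eqref{char}. The action of $\mu$ by $Y$ extends to make $\mO_D^4$ a locally free $\pi_*\mO_S$-module of rank one. The Krein sign on the unbounded arc is $+$. Finally, $o$ orients the positive eigenplane of $Y(0)$. Two models are \emph{equivalent} if they are conjugate by a real holomorphic map $D\to Sp(4,\bC)$. Labels are defined for models and are preserved by equivalence.

For generic $c$, every point of $\mF_c$ is a model. At finite $\vk$ a cyclic vector generates the module. At infinity the four spectral projectors are holomorphic, because $X/\vk^2\to X_2$, and on the plane tending to $\ker X_2$ the operator $X/\vk$ has the limit $i\lambda/\sqrt2$.

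On a wall, the points of $\mF_c$ that are models are exactly the critical ones. Indeed, the module condition at $\vk_0$ means that $N$ is holomorphically diagonalizable. Since $\det N$ has a double zero, this is equivalent to $N(\vk_0)=0$.

\begin{lemma}\label{lemfact}
Each equivalence class of models meets $\mF_c$ in a non-empty path-connected set.
\end{lemma}

\begin{proof}
We use the factorization theorem \cite[Theorem~8.1.1]{PS} in the following form. A smooth positive definite Hermitian matrix function $Q$ on $\partial D$ can be written uniquely as $Q=\Gamma^*\Gamma$, where $\Gamma$ is invertible and smooth on $D$, holomorphic inside, and $\Gamma(1)$ is positive definite. The factor $\Gamma$ depends continuously on $Q$.

If $Q$ is real-analytic, then $\Gamma$ extends across $\partial D$ by reflection. If $Q$ is symplectic and $Q(\bar\vk)=\overline{Q(\vk)}$, then $\Gamma$ is symplectic and real. To see this, apply uniqueness to $\overline{\Gamma(\bar\vk)}$ and to $J(\Gamma^T)^{-1}J^{-1}$, where $J$ is the matrix of $\Omega$.

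Let $Y$ be a model. At each point of $\partial D$ choose a symplectic basis of eigenvectors in which dual vectors have equal Euclidean lengths. It is unique up to order and phases. Declaring it orthonormal defines a function $Q$ with all the properties above.

The matrix $X=\Gamma Y\Gamma^{-1}$ has orthogonal eigenlines and real eigenvalues on the imaginary axis, so it is Hermitian there. By reflection it is an entire function, and it is $O(\vk^2)$. Hence it is a real quadratic polynomial with $X(-\vk)=X(\vk)^T$. By Lemma~\ref{lemnorm} it gives a point of $\mF_c$ in the class of $Y$.

Let two points $X,X'$ of $\mF_c$ be equivalent, $X'=\Gamma X\Gamma^{-1}$. On $\partial D$ both have orthogonal eigenlines, so $Q=\Gamma^*\Gamma$ commutes with $X$. Factor $Q^t=\Gamma_t^*\Gamma_t$ for $0\leqslant t\leqslant1$. As above, $\Gamma_tX\Gamma_t^{-1}$, with the transported orientation, is a path in $\mF_c$ within the class. We have $\Gamma_0=1$, and $\Gamma_1$ differs from $\Gamma$ by a constant element of $U(2)$. So the path joins the two points.
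\end{proof}

\begin{lemma}\label{lemclass}
Prescribe arbitrary signs on the bounded components of $E$. Then models with these Krein signs exist, and $H^1(W;\bZ_2)$ acts freely and transitively on their equivalence classes. A cohomology class changes the label $w$ of a circle exactly when it is non-zero on that circle.
\end{lemma}

\begin{proof}
\emph{Local existence.} Near a fibre of $\pi$ choose a real holomorphic 1-form $\theta$ without zeros, with $\iota^*\theta=-\theta$. Divided by the differential of a real local coordinate on $D$, the trace $\operatorname{Tr}_\pi(f\cdot(f'\circ\iota)\,\theta)$ is a non-degenerate skew form on $\pi_*\mO_S$. Multiplication by $\mu$ is skew for this form. Changing the sign of $\theta$ near one orbit of the group $\langle\sigma,\iota\rangle$ changes the Krein sign there. So local models with any signs exist.

\emph{Local uniqueness.} Choosing real generators identifies two local models as modules. Their symplectic forms then differ by a real invertible function $u$ with $u\circ\iota=u$. The models are equivalent if $u=f\cdot(f\circ\iota)$ for a real $f$.

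Near an orbit fixed by neither $\iota$ nor $\sigma\iota$, take $f=u$ at one point and its $\sigma$-image, and $f=1$ at their $\iota$-images. Near an orbit fixed by $\iota$ alone, take $f=\sqrt u$. Near a point fixed by $\sigma\iota$, the same choice works provided $u>0$ there. This last condition says that the Krein signs agree. The orientation $o$ is adjusted by taking $f=-1$ on one of the two orbits over $0$. So models with the same Krein signs are locally equivalent.

\emph{Gluing.} Local automorphisms form an abelian sheaf $\mZ$ on the quotient of $D$ by conjugation. It consists of the real functions $f$ on $S$ with $f\cdot(f\circ\iota)=1$ which have the same sign at all points over $0$. The obstruction to gluing the local models lies in $H^2(\mZ)$. If it vanishes, the glued objects are classified by $H^1(\mZ)$.

The real holomorphic functions on $D$ form a principal ideal domain, so any real holomorphic symplectic bundle on $D$ has a global real symplectic frame. The glued objects are therefore models.

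\emph{Cohomology.} Consider the exact sequence
\[
0\to\Lambda\to\mathfrak z\xrightarrow{\ \exp\ }\mZ\to\mathcal C\to0,
\]
where $\mathfrak z$ consists of the real $\iota$-odd holomorphic functions. The sheaf $\mathfrak z$ is acyclic, because it is a direct summand of the direct image of $\mO_S$, and every component of $S$ has boundary.

A germ of $\mZ$ is an exponential exactly when it is positive at the points fixed by $\sigma$ or by $\iota$. So $\mathcal C$ is the direct image of the constant sheaf $\bZ_2$ on the union of $W$ and finitely many isolated points. Thus $H^1(\mathcal C)=H^1(W;\bZ_2)$ and $H^2(\mathcal C)=0$.

Sections of $\Lambda$ are locally constant functions with values in $2\pi i\bZ$ that are odd under both $\sigma$ and $\iota$. Let $S_0$ be the surface $S/\langle\sigma,\iota\rangle$ with the images of the fixed points of $\sigma$ and of $\iota$ removed. Only a part of the boundary and finitely many points are removed, so each component of $S_0$ still has boundary points, lying over $\partial D$. The sheaf $\Lambda$ comes from a local system on $S_0$ extended by zero. By Poincar\'e--Lefschetz duality, $H^2(\Lambda)$ is the group $H_0(S_0,\partial S_0)$ with local coefficients, which is zero. Also $H^3(\Lambda)=0$.

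It follows that $H^1(\exp\mathfrak z)=H^2(\exp\mathfrak z)=0$. Hence $H^2(\mZ)=0$ and $H^1(\mZ)=H^1(W;\bZ_2)$. A cocycle $f$ multiplies the transition functions of the real eigenline bundle by the signs of $f$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtori}]
Let $c\in\mA$ be generic. By Theorem~\ref{thtype}, $\mF_c$ is a union of Liouville tori, and the labels are constant on each torus. By Lemmas~\ref{lemfact} and~\ref{lemclass}, \emph{each set of labels is taken on exactly one torus}.

The ends of the arcs of $E$ are the real roots of $R$ and the point at infinity. So the number of bounded arcs is the number of letters $\R$ minus one. A circle of $E$ or $W$ lies over each gap between two letters $\F$, and over the initial gap if the word begins with $\F$. There are no other circles. Thus there is one circle for each $\F$ not immediately preceded by $\R$. The number of labels is therefore $\nu$, which proves part 2.

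The inequalities in part 1 are necessary, because $X(\vk)$ has real eigenvalues for $s\leqslant0$. Suppose they hold. Then $P\geqslant0$ for $s\leqslant0$. Otherwise $P$ would have two negative roots, and $0\leqslant R\leqslant P^2$ would make both of them double roots of the non-zero polynomial $R$ of degree at most three.

For $0<\epsilon'\ll\epsilon$, the pair $(P+\epsilon,\ R+\epsilon^2/2-\epsilon's^3)$ then lies in $\mA$. So $c$ is a limit of generic points of $\mA$, and $\mF_c\neq\varnothing$ by properness. Finally, for fixed $a,b,\lambda,h$ the inequalities are linear in $k,g$.
\end{proof}

\section{The atlas}

As in \cite{KR}, a \emph{4-atom} is a component, containing critical points, of the pre-image of a short segment transversal to a wall. The symbols $A,B,A^*,C_2$ denote the products of the usual 3-atoms \cite{BF} with a circle. In Table~\ref{tabwalls} the tori of $A$ lie on the plus side, and $\bar A$ is the same atom with its tori on the minus side. Each atom $B$ has one torus on the minus side and two on the plus side. Tori not involved in the listed atoms cross the wall without bifurcation.

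A \emph{family} is a component of the union of all regular tori, with $a,b,\lambda$ allowed to vary.

\begin{theorem}\label{thatlas}
The enhanced space of the gyrostat contains exactly $12$ chambers, with the numbers of tori given in Table~$\ref{tabcells}$. The diagram $\Sigma$ contains walls of $44$ types, $35$ inner and $9$ outer. The 4-atoms of the inner walls are given in Table~$\ref{tabwalls}$. On an outer wall every torus of the adjacent chamber ends in an atom $A$. The regular tori form exactly $20$ families.
\end{theorem}

\begin{theorem}\label{thsigma}
The diagram $\Sigma$ consists of all $c\in\bar\mA$ for which $R$ or $\Phi$ has a multiple complex root, except for the points of row $21$. These are the points at which $\Phi$ has four simple positive roots, and $R$ has a double root $s_0$ between the second and the third of them, with $P(s_0)<0$.
\end{theorem}

We prove the two theorems together. Let $n_-$ and $n_+$ be the numbers of tori on the two sides of a wall; they are known from Theorem~\ref{thtori}.

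\medskip\noindent\emph{Step 1. Elliptic walls.}
By Theorem~\ref{thtype}, the pre-image of a transversal segment consists of atoms $A$ and trivial families of tori. On an outer wall one side is empty, so there are only atoms $A$.

Consider an inner wall. Along a trivial family $X(\vk_0)$ is cyclic. Hence components of $E$ that meet at the node have equal Krein signs. Also, a circle of $W$ that shrinks to the node has $w=+$, since its eigenlines are all close to one line.

A torus of the minus side can vanish only in the exceptional case of Theorem~\ref{thtype}. There two branches of $E$ pass near the node, and the form $\Omega(v,Xv)$ is definite. Because of the factor $\zeta-\zeta'$, the Krein signs of the two branches are then opposite. So a torus of the minus side vanishes exactly when these signs are opposite.

This requires the two branches to lie on different components of $E$, which happens only over a gap $\R\m\R$, that is, in rows 18 and 23. In these rows half of the $n_-$ tori vanish. In all other elliptic rows all of them continue. The remaining tori of the plus side come from atoms $A$. This gives the elliptic entries of the table. In row 21 we have $n_+=n_-$, so there are no critical points.

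\medskip\noindent\emph{Step 2. Hyperbolic walls.}
By \cite[Theorem~4.1]{Zung}, a neighborhood of a non-degenerate hyperbolic leaf of corank one carries a locally free action of $T^2$ preserving $\mF$. The action is free at regular points, and its isotropy groups have order at most two. The quotient of a 4-atom is thus an oriented 2-atom, possibly with stars \cite{BF}. An atom with $m$ critical tori has at least one boundary torus on each side, and at most $m+2$ in all. For $m=1$ it is $B$ (three boundary tori) or $A^*$ (two).

Call a label of the minus side \emph{persistent} if its component of $E$ or circle of $W$ stays away from the node. Persistent labels are locally constant on the whole pre-image of the segment, and their values divide it into \emph{pieces}. All Krein signs of the minus side are persistent.

The normalized curve over the wall has the same components of $E$ as the minus side. It also has the same circles of $W$, since both branches close up over a gap exactly when its ends are $0$ or roots of $\Phi$. The node lies on such a circle only in rows 5, 16, 20, 24, 32.

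In all other hyperbolic rows every label of the minus side is persistent. So a piece has one torus on the minus side, and is therefore connected. It has $n_+/n_-$ tori on the plus side. By Lemmas~\ref{lemfact} and~\ref{lemclass} it has exactly one critical torus. Hence it is $B$ if $n_+=2n_-$, and $A^*$ if $n_+=n_-$.

In the five remaining rows one label is not persistent. A piece has two tori on the minus side and, by the same lemmas, one or two critical tori.

In rows 5 and 32 a piece has four tori on the plus side. With six boundary tori it cannot be connected, so it has two components, each with one torus on the minus side. The circle through the node passes through $\vk=0$. So the symmetry $\rho$ interchanges these two tori, and with them the two components. Each component is therefore an atom $B$.

In rows 16, 20 and 24 a piece has two tori on the plus side, distinguished by the Krein sign on the arc born at the node. Near a critical torus, the two components of $\delta N^\perp$ are transversal coordinates, by Step 2 of the proof of Theorem~\ref{thtype}. The two quadrants of the plus side lie in opposite halves of the cone $\det N>0$ in $\mathfrak{sl}(2,\bR)$, so they have opposite Krein signs.

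Thus each of the two tori of the plus side passes each critical torus exactly once. The piece is then connected and has no stars. Since it has four boundary tori, it has two critical tori. The quotient 2-atom has four boundary circles and two vertices joined by four edges. This is $C_2$.

\medskip\noindent\emph{Step 3. The diagram and the chambers.}
Generic points and the points of row 21 are not in $\Sigma$, and all other wall points are. At a point of $\bar\mA\setminus\mA$, a small change of $g$ violates the inequalities of Theorem~\ref{thtori}. Such a point lies on the boundary of the image, and hence in $\Sigma$.

Let $c\in\mA$, and recall that $\Sigma$ is closed. If $\Phi$ has a real multiple root, then $c$ is a limit of wall points with $\Psi=\Phi$. If $R$ has a triple root, then $c$ is a limit of hyperbolic wall points. In both cases $c\in\Sigma$.

The only case left is that of non-real double roots of $\Phi$. Then $\Phi=(s^2-h_-s+ab)^2$, so $k=(a-b)^2$ and $g=abh_-$. For every admissible energy $h\geqslant-a-b$, these values are taken on the pendulum motions with $w_1=w_2=z_1=z_2=0$ and $\alpha_1\beta_2-\alpha_2\beta_1=ab$. These motions are critical, because they fill a two-dimensional component of the fixed set of $\rho$. This proves Theorem~\ref{thsigma}.

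Row 21 joins the cells $\F\m\F\R$ and $\F\R\F\R$, and no other cells are joined. So the 13 cells give 12 chambers.

\medskip\noindent\emph{Step 4. Families.}
Over a cell, the tori are distinguished globally by their labels. Subsets of codimension two do not affect connectedness, and no torus crosses a hyperbolic wall regularly. So the families are obtained by making the identifications found in Step 1.

For words beginning with $\F$, these identifications preserve the label of the circle through $\vk=0$, and we omit it. We write the other labels as superscripts, in order of increasing $s$. Row 21 matches the equal labels of the two cells of VII. The remaining elliptic rows give
\[
\begin{gathered}
\ch{I}\sim\ch{II}^+,\qquad \ch{X}^+\sim\ch{IV}^+,\qquad \ch{IX}^{\eps\eps}\sim\ch{IV}^\eps\sim\ch{IX}^{\eps+},\\
\ch{III}\sim\ch{V}^+\sim\ch{VI}^+\sim\ch{VII}^+\sim\ch{XI}^+,\\
\ch{V}^\eps\sim\ch{VIII}^{\eps\eps},\qquad\ch{VII}^\eps\sim\ch{VIII}^{\eps+},\qquad
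\ch{XI}^\eps\sim\ch{XII}^{+\eps},\qquad\ch{VI}^\eps\sim\ch{XII}^{\eps+}.
\end{gathered}
\]
The words beginning with $\R$ give six classes, represented by
\[
\ch{I},\quad\ch{II}^-,\quad\ch{IV}^+,\quad\ch{IV}^-,\quad\ch{IX}^{+-},\quad\ch{X}^-.
\]
For each value of the omitted label, the other words give seven classes, represented by
\[
\ch{III},\quad\ch{V}^-,\quad\ch{VI}^-,\quad\ch{VII}^-,\quad\ch{VIII}^{+-},\quad\ch{XI}^-,\quad\ch{XII}^{--}.
\]
The total is $6+2\cdot7=20$. This completes the proof of Theorem~\ref{thatlas}.\qed

\begin{remark}
Take a regular value for the top at which $k>0$ and $R,\Phi$ have simple roots. A small $\lambda$ does not change the topology of the integral manifold. It adds to $R$ a large root at which $P>0$, and so appends a letter $\R$ to the word. Hence the formula for $\nu$ also covers the top, and the chambers {\rm X, XI, XII} do not arise in this way.

The numbering {\rm I--IX} is chosen to agree with {\rm\cite{KR}}. The crossings and atoms listed there for the $26$ walls $b_1,\dots,b_9$, $c_1,\dots,c_{17}$ all appear in Theorem~$\ref{thatlas}$. The three walls in the plane $k=0$ do not survive. Rows $18$ and $23$, where some tori vanish and others are born on the same wall, do not occur for the top; a one-field analogue is the domain $a_9$ of {\rm\cite{KR11}}.
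\end{remark}

\begin{propos}
The chambers {\rm X} and {\rm XI} meet the space $\bR^3(h,k,g)$ for all $a>b>0$ and all $\lambda\ne0$.
\end{propos}

\begin{proof}
Put $k=g=0$ and let $h\to+\infty$. Then $\Phi=s^2(s-h_-)^2+p^2s^2+a^2b^2>0$, and $R>0$ for $s\leqslant0$. Also $R/h\to2\lambda^2s^2-p^2s$ and $P/h\to-s$. So $R$ has three positive roots, and $P<0$ at the middle one. The word is $\R\m\R$.

Next, let $h\to+\infty$ and choose $k,g$ so that $R$ is a fixed cubic with simple positive roots $q_1<q_2<q_3$. Then $\Phi>0$ for $s\leqslant0$, and $P\to-\infty$ uniformly on $[\delta,q_3]$ for any $\delta>0$. Near $s=0$ each of the functions $P\pm\sqrt R$ is decreasing and has one positive zero. The word is $\F\R\m\R$.
\end{proof}

For given $a,b,\lambda,h$, Theorem~\ref{thsigma} selects the iso-energy diagram from the discriminant curves of $R$ and $\Phi$ in the $(k,g)$-plane. The word at one point of each region then gives its number of tori, and Table~\ref{tabwalls} gives the atoms on the edges transversal to the walls. These are the data of the simplified net invariant of \cite{KR}.

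\end{document}
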